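\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\re}{Re}

\title[Inverse Kirchhoff plate problems by impulsive inputs]{Inverse problems for nonlinear Kirchhoff plate equations: a short proof by impulsive inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fu, Liu, Yu and Zheng that active measurements determine both the nonlinearity and the initial data of a semilinear Kirchhoff plate equation in dimensions one, two and three. Inputs taken from the kernel of the inertia operator act on the whole plate at a prescribed instant, and the response has an explicit initial velocity containing the unknown potential. This observation and a first-order linearization replace geometric optics, Runge approximation and higher-order linearization. The proof also removes the assumption that the nonlinearity is known near the initial and final times, and it yields the corresponding linear results in every dimension.
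\end{abstract}

\maketitle

\section{Introduction}

The Kirchhoff model describes the bending vibrations of a thin elastic plate when rotational inertia is taken into account. A basic identification question is whether the forces acting inside the plate, and the state from which it started, can be found by exciting its edge and recording the response.

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain, with boundary $\Gamma$ and outer unit normal $\nu$. Write $\Omega_T=\Omega\times(0,T)$ and $\Gamma_T=\Gamma\times(0,T)$. For a fixed $\gamma>0$ we consider
\begin{equation}\label{eq:plate}
\begin{cases}
\cL u:=(I-\gamma\Delta)\partial_t^2u+\Delta^2u=g(x,t,u)&\text{in }\Omega_T,\\
(u,\Delta u)=h&\text{on }\Gamma_T,\\
(u,\partial_tu)|_{t=0}=\eta&\text{in }\Omega.
\end{cases}
\end{equation}
All functions may be complex valued.

\subsection{Formulation of the associated inverse problems}
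The setting is that of \cite{FLYZ}. The initial pair $\eta$ lies in $\cH=\cH_1\times\cH_2$, where
\[
\cH_1=\{w\in H^3(\Omega):w|_\Gamma=\Delta w|_\Gamma=0\},\qquad \cH_2=H^2(\Omega)\cap H^1_0(\Omega),
\]
and the input $h$ lies in
\[
\cH_\Gamma^T=H_0^2(0,T;H^3(\Gamma))\times(H^2\cap H_0^1)(0,T;H^1(\Gamma)).
\]
The active measurement is the map
\[
\Lambda_{g,\eta}(h)=\bigl(\partial_\nu u|_{\Gamma_T},\ \partial_\nu\Delta u|_{\Gamma_T},\ u(T)\bigr).
\]
For $g(x,t,u)=-q(x,t)u$ we call it $\Lambda_{q,\eta}$. There are two questions.

\smallskip
\noindent\textbf{(IP-1)} Does $\Lambda_{q,\eta}$ determine $q$ and $\eta$?

\noindent\textbf{(IP-2)} Does $\Lambda_{g,\eta}$, restricted to small inputs, determine $g$ and $\eta$?

\subsection{Main assumptions and theorems}
Fix $x_0\notin\overline\Omega$ and put
\[
T_*=2\gamma^{1/2}\max_{\overline\Omega}|x-x_0|.
\]
Potentials belong to $L^\infty(0,T;L^p(\Omega))$, where
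\begin{equation}\label{eq:p}
p\ge\max\{2,n/3\},\qquad p>2\ \text{ if } n=6.
\end{equation}
Nonlinearities satisfy the following condition.

\smallskip
\noindent\textbf{(B)} The map $z\mapsto g(\cdot,\cdot,z)$ is entire with values in $L^\infty(0,T;L^2(\Omega))$ and vanishes at $z=0$. Equivalently,
\[
g(x,t,z)=\sum_{k\ge1}c_k(x,t)z^k,\qquad \sum_{k\ge1}\|c_k\|_{L^\infty(0,T;L^2(\Omega))}R^k<\infty\quad\text{for all }R>0.
\]
In particular $g(x,t,\cdot)$ is entire for a.e.\ $(x,t)$. Coefficients that agree for a.e.\ $(x,t)$ are identified.

The first theorem answers \textbf{(IP-1)}.

\begin{theorem}\label{thm:lin}
Let $n\ge1$ and $T>0$. For $j=1,2$, let $\eta_j\in\cH$ and $q_j\in L^\infty(0,T;L^p(\Omega))$, with $p$ as in \eqref{eq:p}. Suppose that $\Lambda_{q_1,\eta_1}=\Lambda_{q_2,\eta_2}$.
\begin{enumerate}
\item We have $q_1=q_2$ in $\Omega_T$.
\item If $T>T_*$ and $p>n/2$, then also $\eta_1=\eta_2$.
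\item Both assertions hold without the measurement of $u(T)$ if $n\ge2$. They also do so if $n=1$ and $q_1=q_2$ for $t>t_2$, where $0\le t_2<T-T_*$.
\end{enumerate}
\end{theorem}

The main theorem answers \textbf{(IP-2)}.

\begin{theorem}\label{thm:main}
Let $n\in\{1,2,3\}$ and $T>T_*$, and let $g_1,g_2$ satisfy {\rm\textbf{(B)}}. There is $\epsilon>0$ such that $\Lambda_{g_j,\eta_j}(h)$ is defined whenever $\|\eta_j\|_{\cH}\le\epsilon$ and $\|h\|_{\cH_\Gamma^T}\le\epsilon$. For such $\eta_1,\eta_2$, if
\[
\Lambda_{g_1,\eta_1}(h)=\Lambda_{g_2,\eta_2}(h)\quad\text{for all $h$ in a neighborhood of $0$ in }\cH_\Gamma^T,
\]
then $g_1=g_2$ in $\Omega_T\times\mathbb C$ and $\eta_1=\eta_2$. For $n=2,3$ the measurement of $u(T)$ is not needed.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.3]{FLYZ}. There one has $T>t_2>t_1>T_*/c$ with $0<c<1$, the coefficients lie in $L^\infty(0,T;L^{5n/2}(\Omega))$, and $g_1,g_2$ equal a known function for $t\notin[t_1,t_2]$. Analyticity in \textbf{(B)} has the sense required in \cite[Theorem 2.5]{FLYZ} to define the measurement. Likewise, the three parts of Theorem \ref{thm:lin} contain those of \cite[Theorem 1.2]{FLYZ}; for the first part take zero initial data.
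\end{remark}

\subsection{Connections to existing studies and novelties}
The only earlier treatment of these problems that we know is that of Fu, Liu, Yu and Zheng \cite{FLYZ}, who adapt the scheme of Lin, Liu and Liu \cite{LLL} for semilinear waves. They construct geometric optics solutions with three-term amplitudes, and reflected ones vanishing at $t=T$. A Runge approximation theorem then makes such solutions accessible from the boundary, and the Taylor coefficients of $g$ are found by induction on the order of linearization.

Our starting point is that $\varphi(x)=e^{\theta\cdot x/\sqrt\gamma}$, $|\theta|=1$, is annihilated by $I-\gamma\Delta$. Hence
\[
\cL\bigl(a(t)\varphi(x)\bigr)=\gamma^{-2}a(t)\varphi(x)\qquad\text{for \emph{every} function }a.
\]
No derivative of $a$ occurs on the right. We may therefore let $a$ tend to a Dirac mass at a time $s$, which produces a solution whose velocity at time $s$ displays $q(\cdot,s)$. This simplifies the proof in three ways.

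(1) There are no eikonal or transport equations and no asymptotic expansions. For $n\ge2$, one application of Green's formula recovers $q(\cdot,s)$.

(2) The special solutions have zero initial data by construction. Runge approximation is not needed, and neither is prior knowledge of the coefficients near $t=0$ and $t=T$.

(3) The nonlinear problem is differentiated only once.

The case $n=1$ takes one more short step, a reflection in time. It requires a separate argument in the geometric optics approach as well. In \cite[Section 4.3]{FLYZ} the Fourier transform of $q_1-q_2$ is shown to vanish on a family of hyperplanes. For $n=1$ these are just two lines, which do not determine an entire function.

Several ingredients come from earlier work. Linearizing once around a varying solution is the method of Isakov \cite{Isa}; see Kian \cite{Kia} for wave equations. Products of exponentials go back to Calder\'on \cite{Cal}. The kernel of $I-\gamma\Delta$ appears in the forward theory of clamped plates of Lasiecka and Triggiani \cite{LT}. Our argument for $n=1$ is close in spirit to that of Krishnan, Rakesh and Senapati \cite{KRS}, who use delayed impulsive plane waves in a variant of the Bukhgeim--Klibanov method \cite{BK}; reflection in time is a familiar device of that method. The last step of the nonlinear proof is a shortened form of the one in \cite{LLL,FLYZ}.

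Finally, the observability inequality, and its proof through a wave and an elliptic Carleman estimate, are due to Zhang and Zuazua \cite{ZZ}. It is quoted without proof in \cite{FLYZ}, where it also gives the stability of the initial data for a known nonlinearity. We prove the version we need, so that no result on plate equations is assumed.

Section \ref{sec:wp} treats the forward problem, and Section \ref{sec:imp} introduces the impulse solutions. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:concl} comments on the scope of the method.

\section{Well-posedness of the forward Kirchhoff plate equation}\label{sec:wp}

\subsection{Preliminaries}
The change of variables $(x,t)\mapsto((x-x_0)/\sqrt\gamma,\,t/\gamma)$ multiplies $g$ and $q$ by $\gamma^2$ and preserves all the hypotheses. From now on, therefore, $\gamma=1$ and $x_0=0$. Put $P=I-\Delta$ and $\Box=\partial_t^2-\Delta$. Then
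\begin{equation}\label{eq:split}
\cL w=\Box v-v+w,\qquad v=Pw.
\end{equation}
By elliptic regularity, $P:\cH_1\to H_0^1(\Omega)$ and $P:\cH_2\to L^2(\Omega)$ are isomorphisms. For a compact interval $J$ let
\[
Y(J)=\{w\in C(J;\cH_1)\cap C^1(J;\cH_2):\cL w\in L^2(\Omega\times J)\},\qquad Y=Y([0,T]).
\]
This is a Banach space with norm $\max_JE_w+\|\cL w\|_{L^2}$, where
\[
E_w(t)=\|Pw(t)\|_{H^1(\Omega)}+\|P\partial_tw(t)\|_{L^2(\Omega)}.
\]
For $n\le3$ we have $H^2(\Omega)\subset C(\overline\Omega)$, and so $Y\subset C(\overline{\Omega_T})$.

We use the following classical fact about the Dirichlet wave equation \cite{LLT}. Given $G\in L^1(J;L^2(\Omega))$ and Cauchy data in $H_0^1(\Omega)\times L^2(\Omega)$ at a time $s\in J$, the equation $\Box v=G$ has a unique solution $v\in C(J;H_0^1(\Omega))\cap C^1(J;L^2(\Omega))$. Both $v$ and $\partial_\nu v\in L^2(\Gamma\times J)$ depend continuously on $G$ and the data. Consequently the traces
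\[
\partial_\nu w,\qquad \partial_\nu\Delta w=\partial_\nu w-\partial_\nu Pw
\]
are continuous from $Y(J)$ to $L^2(\Gamma\times J)$.

\subsection{Well-posedness of linear plate equations}

\begin{lemma}\label{lem:lin}
Let $q\in L^\infty(J;L^p(\Omega))$ with $p$ as in \eqref{eq:p}, and let $s\in J$. The map $w\mapsto((\cL+q)w,w(s),\partial_tw(s))$ is an isomorphism from $Y(J)$ onto $L^2(\Omega\times J)\times\cH$. Moreover,
\begin{equation}\label{eq:energy}
\max_JE_w\le C\bigl(E_w(s)+\|(\cL+q)w\|_{L^1(J;L^2(\Omega))}\bigr),
\end{equation}
where $C$ depends only on $\Omega$, $|J|$, $p$ and a bound for the norm of $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, the equation $(\cL+q)w=F$ is the Dirichlet wave equation
\begin{equation}\label{eq:wave}
\Box v=v-(1+q)P^{-1}v+F.
\end{equation}
By the H\"older and Sobolev inequalities, multiplication by $q(t)$ is bounded from $H^3(\Omega)$ to $L^2(\Omega)$. So the operator acting on $v$ on the right is bounded from $H_0^1(\Omega)$ to $L^2(\Omega)$, uniformly in $t$. Picard iteration in Duhamel's formula gives existence. Gronwall's inequality gives \eqref{eq:energy} and uniqueness.
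\end{proof}

To impose an input $h\in\cH_\Gamma^T$, solve $\Delta^2f=0$ with $(f,\Delta f)|_{\Gamma_T}=h$. Then $f\in H^2(0,T;H^3(\Omega))$, $\cL f\in L^2(\Omega_T)$ and $(f,\partial_tf)|_{t=0}\in\cH$, with norms at most $C\|h\|$. Solutions of \eqref{eq:plate} are sought in $f+Y$. Thus Lemma \ref{lem:lin} defines $\Lambda_{q,\eta}$.

\subsection{Local well-posedness of nonlinear plate equations}

\begin{lemma}\label{lem:nonlin}
Let $n\le3$ and let $g$ satisfy {\rm\textbf{(B)}}. For $(\eta,f,F)$ near $0$ in $\cH\times C(\overline{\Omega_T})\times L^2(\Omega_T)$, the problem
\[
\cL r=g(x,t,f+r)-F,\qquad (r,\partial_tr)|_{t=0}=\eta
\]
has a unique solution $r\in Y$, and $r$ is a $C^1$ function of $(\eta,f,F)$.
\end{lemma}

\begin{proof}
By \textbf{(B)}, the map $u\mapsto\sum c_ku^k$ is $C^1$ from $C(\overline{\Omega_T})$ to $L^\infty(0,T;L^2(\Omega))$. Its derivative is multiplication by $\partial_zg(x,t,u)\in L^\infty(0,T;L^2(\Omega))$. The linearization of the problem in $r$ at the origin is invertible by Lemma \ref{lem:lin}, so the implicit function theorem applies. The difference of two solutions has zero initial data and solves a homogeneous linear equation with potential in $L^\infty(0,T;L^2(\Omega))$. It vanishes by \eqref{eq:energy}.
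\end{proof}

Taking $f$ as above, $F=\cL f$ and initial data $\eta-(f,\partial_tf)|_{t=0}$, we see that $\Lambda_{g,\eta}(h)$ is defined for small $\eta$ and $h$.

\section{Construction of impulse solutions}\label{sec:imp}

For $\theta\in\mathbb S^{n-1}$ put $\varphi_\theta(x)=e^{\theta\cdot x}$, and let
\[
\cF=\operatorname{span}\{a(t)\varphi_\theta(x):a\in C_c^\infty(0,T),\ \theta\in\mathbb S^{n-1}\}.
\]
Every $f\in\cF$ satisfies $\Delta f=f$, and hence $\cL f=f$. We shall only use the inputs $h=(f,f)|_{\Gamma_T}$ with $f\in\cF$.

Let $q$ be as in Lemma \ref{lem:lin}, with $J=[0,T]$. The solution of $(\cL+q)u=0$ with this input and zero initial data is $V_q[f]=f+\rho$, where $\rho\in Y$ solves
\begin{equation}\label{eq:rho}
(\cL+q)\rho=-(1+q)f,\qquad \rho(0)=\partial_t\rho(0)=0.
\end{equation}
Fix $\theta$. For a.e.\ $s\in(0,T)$, define the \emph{impulse solution} $r^s\in Y$ by
\begin{equation}\label{eq:imp}
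(\cL+q)r^s=0,\qquad r^s(s)=0,\qquad P\partial_tr^s(s)=-(1+q(s))\varphi_\theta.
\end{equation}
By \eqref{eq:energy}, $\|r^s\|_Y\le C$ with $C$ independent of $s$. Let $a_k^s$ be a standard mollifier supported in $[s-1/k,s+1/k]$.

\begin{lemma}\label{lem:imp}
For a.e.\ $s\in(0,T)$ and every $\tau\in(s,T)$, we have $V_q[a_k^s\varphi_\theta]\to r^s$ in $Y([\tau,T])$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, a solution of the homogeneous equation depends continuously, in $Y$, on its Cauchy data and on the time at which they are posed. Hence $\sigma\mapsto r^\sigma$ is a bounded, strongly measurable function with values in $Y$. For $f=a\varphi_\theta$, Duhamel's formula for \eqref{eq:rho} reads
\[
\rho(t)=\int_0^ta(\sigma)r^\sigma(t)\,d\sigma.
\]
For large $k$ the support of $a_k^s$ lies in $(0,\tau)$. Then $V_q[a_k^s\varphi_\theta]$ agrees on $[\tau,T]$ with $\int_0^T a_k^s(\sigma)r^\sigma\,d\sigma$. This integral tends to $r^s$ in $Y$ at every Lebesgue point $s$ of $\sigma\mapsto r^\sigma$.
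\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Observability inequality}
Let $\Gamma_0=\{x\in\Gamma:x\cdot\nu>0\}$. The following is a version of the inequality of \cite{ZZ}.

\begin{proposition}\label{prop:obs}
Let $|J|>T_*$, and let $q\in L^\infty(J;L^p(\Omega))$ with $p\ge2$ and $p>n/2$. Every $w\in Y(J)$ satisfies
\begin{equation}\label{eq:obs}
\max_JE_w\le C\bigl(\|(\cL+q)w\|_{L^2(\Omega\times J)}+\|\partial_\nu w\|_{L^2(\Gamma_0\times J)}+\|\partial_\nu\Delta w\|_{L^2(\Gamma_0\times J)}\bigr),
\end{equation}
where $C$ depends only on $\Omega$, $|J|$, $p$ and a bound for the norm of $q$.
\end{proposition}

\begin{proof}
Let $K$ be the left side of \eqref{eq:obs}, let $N$ be the sum in parentheses, and put $v=Pw$. Center $J$ at $t=0$. Since $|J|>2\max_{\overline\Omega}|x|$, there is $\beta\in(0,1)$ such that
\[
\psi=\tfrac12(|x|^2-\beta t^2)
\]
is negative on $\overline\Omega\times\partial J$. Since $0\notin\overline\Omega$, there are $\delta,\tau>0$ with $\psi\ge2\delta$ on $\Omega\times(-\tau,\tau)$. Below, norms and inner products are those of $L^2(\Omega\times J)$, the parameter $\lambda$ is large, and $C,c>0$ do not depend on $\lambda$.

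Put $D=2x\cdot\nabla+n$ and $B(y)=\int_{\Gamma\times J}(x\cdot\nu)|\partial_\nu y|^2$. For $y\in L^2(J;\cH_2)$ and smooth real $m$, integration by parts gives
\begin{equation}\label{eq:rellich}
\re(-\Delta y,Dy)=2\|\nabla y\|^2-B(y),\qquad \re(my,Dy)=-((x\cdot\nabla m)y,y).
\end{equation}

\textbf{Step 1.} \emph{The elliptic factor.} For $y=e^{\lambda\psi}w$ we have $e^{\lambda\psi}v=(P-\lambda^2|x|^2)y+\lambda Dy$. Squaring and using \eqref{eq:rellich},
\[
\|e^{\lambda\psi}v\|^2+2\lambda B(y)\ge\|Py-\lambda^2|x|^2y\|^2+4\lambda^3\||x|y\|^2\ge c\lambda^{-1}\|Py\|^2.
\]
By the assumption on $p$, multiplication by $q(t)$ is bounded from $H^2(\Omega)$ to $L^2(\Omega)$. So $\|(1+q)y\|\le C\|Py\|$, and \eqref{eq:wave} yields
\begin{equation}\label{eq:ell}
\|e^{\lambda\psi}\Box v\|^2\le C\lambda\|e^{\lambda\psi}v\|^2+C_\lambda N^2.
\end{equation}

\textbf{Step 2.} \emph{The wave factor.} Take a smooth $0\le\chi\le1$ with $\chi=0$ where $\psi\le0$ and $\chi=1$ where $\psi\ge\delta$. Put $Z=e^{\lambda\psi}\chi v$ and $M=\|\nabla_{x,t}Z\|^2+\lambda^2\|Z\|^2$. Then $e^{\lambda\psi}\Box(\chi v)=SZ+\lambda AZ$, where
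\[
S=\Box-\lambda^2(|x|^2-\beta^2t^2),\qquad A=D+\beta(2t\partial_t+1).
\]
As $Z$ vanishes for $t$ near $\partial J$, \eqref{eq:rellich} and integration by parts give
\begin{align*}
\re(SZ,AZ)+B(Z)&=2\int_{\Omega\times J}\bigl[|\nabla Z|^2-\beta|\partial_tZ|^2+\lambda^2(|x|^2-\beta^3t^2)|Z|^2\bigr],\\
(SZ,Z)&=\int_{\Omega\times J}\bigl[|\nabla Z|^2-|\partial_tZ|^2-\lambda^2(|x|^2-\beta^2t^2)|Z|^2\bigr].
\end{align*}
To justify these identities, mollify $Z$ in $t$. Since $\Box Z\in L^2$, the result is smooth in $t$ with values in $\cH_2$, and each term passes to the limit.

Subtract $1+\beta$ times the second identity from the first. The integrand becomes
\[
(1-\beta)|\nabla_{x,t}Z|^2+\lambda^2\bigl[(3+\beta)|x|^2-(1+3\beta)\beta^2t^2\bigr]|Z|^2.
\]
On the support of $Z$ we have $\beta t^2\le|x|^2$, so the bracket is at least $3(1-\beta^2)|x|^2$. Hence
\[
2c\lambda M\le2\lambda\re(SZ,AZ)+4\lambda\|SZ\|\|Z\|+2\lambda B(Z)\le\|SZ+\lambda AZ\|^2+4\lambda^2\|Z\|^2+2\lambda B(Z).
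\]
Since $\lambda^2\|Z\|^2\le M$, for large $\lambda$ this gives
\begin{equation}\label{eq:hyp}
c\lambda M\le\|e^{\lambda\psi}\Box(\chi v)\|^2+C_\lambda N^2.
\end{equation}

\textbf{Step 3.} \emph{Absorption.} The functions $[\Box,\chi]v$ and $(1-\chi)v$ have norm at most $CK$ and are supported in $\{\psi\le\delta\}$. So \eqref{eq:hyp} and \eqref{eq:ell} give
\[
M\le C\|Z\|^2+Ce^{2\lambda\delta}K^2+C_\lambda N^2.
\]
For large $\lambda$ the first term on the right is absorbed by $M$. Now average the square of \eqref{eq:energy} over $s\in(-\tau,\tau)$, where $v=e^{-\lambda\psi}Z$ and $\psi\ge2\delta$. We obtain
\[
K^2\le Ce^{-4\lambda\delta}M+CN^2\le Ce^{-2\lambda\delta}K^2+C_\lambda N^2.
\]
A large fixed $\lambda$ proves \eqref{eq:obs}.
\end{proof}

\subsection{Recovery of the linear coefficient $q$}

\begin{proposition}\label{prop:q}
Let $T>0$, and let $q_1,q_2\in L^\infty(0,T;L^p(\Omega))$ with $p$ as in \eqref{eq:p}. Suppose that, for every $f\in\cF$, the function $W=V_{q_1}[f]-V_{q_2}[f]$ satisfies $\partial_\nu W=0$ on $\Gamma_T$. If $n=1$, suppose also that $\partial_\nu\Delta W=0$ on $\Gamma_T$ and $W(T)=0$. Then $q_1=q_2$.
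\end{proposition}

\begin{proof}
Put $\tilde q=q_2-q_1$. Fix $\theta$, let $r_j^s$ be the impulse solution \eqref{eq:imp} for $q_j$, and set $w=r_1^s-r_2^s$. Then
\begin{equation}\label{eq:diff}
(\cL+q_2)w=\tilde q\,r_1^s,\qquad w(s)=0,\qquad P\partial_tw(s)=\tilde q(s)\varphi_\theta.
\end{equation}
By Lemma \ref{lem:imp} and the continuity of the traces, for a.e.\ $s$ the function $w$ inherits on $(s,T]$ the vanishing conditions assumed for $W$.

\textbf{Case 1.} $n\ge2$. We have $w\in C^1([s,T];H^2(\Omega))$ and $w=\partial_\nu w=0$ on $\Gamma\times(s,T)$. So $\partial_tw(s)$ and its normal derivative vanish on $\Gamma$. For every $\theta'\in\mathbb S^{n-1}$, Green's formula gives
\[
\int_\Omega\tilde q(x,s)e^{(\theta+\theta')\cdot x}\,dx=\int_\Omega\bigl(P\partial_tw(s)\bigr)\varphi_{\theta'}\,dx=\int_\Omega\partial_tw(s)\,P\varphi_{\theta'}\,dx=0.
\]
Let $\theta$ run through a countable dense set. By continuity, for a.e.\ $s$ the left side vanishes for all $\theta$ and $\theta'$. The sums $\theta+\theta'$ fill the ball of radius $2$ in $\mathbb R^n$. Thus the entire function $\xi\mapsto\int_\Omega\tilde q(x,s)e^{\xi\cdot x}dx$ is identically zero, and $\tilde q(s)=0$ by Fourier inversion.

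\textbf{Case 2.} $n=1$. Now $w(s)=w(T)=0$, and $\partial_\nu w=\partial_\nu\Delta w=0$ on $\Gamma\times(s,T)$. Extend $w$ and $F=\tilde q\,r_1^s$ from $[s,T]$ to $\mathbb R$ so that they are odd about both endpoints, and extend $q_2$ so that it is even about both. The extensions have period $2(T-s)$. Because $w$ vanishes at the endpoints, the extended pair $(w,\partial_tw)$ is continuous with values in $\cH$. Hence $(\cL+q_2)w=F$ in $\Omega\times\mathbb R$, and both normal traces remain zero.

Apply Proposition \ref{prop:obs} with $p=2$ on $J=[s,s+T_*+1]$. Its constant is independent of $s$, since reflection does not increase the norm of $q_2$. The interval $J$ is covered by at most $C/(T-s)$ reflected copies of $[s,T]$. As $\varphi_\theta$ is bounded below, \eqref{eq:diff} gives
\[
\|\tilde q(s)\|_{L^2(\Omega)}^2\le CE_w(s)^2\le\frac{C}{T-s}\int_s^T\|\tilde q(t)\|_{L^2(\Omega)}^2\|r_1^s(t)\|_{L^\infty(\Omega)}^2\,dt.
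\]
From $r_1^s(s)=0$ and $\|r_1^s\|_Y\le C$ we get $\|r_1^s(t)\|_{L^\infty(\Omega)}\le C\|r_1^s(t)\|_{H^2(\Omega)}\le C(t-s)$. Therefore
\[
\|\tilde q(s)\|_{L^2(\Omega)}^2\le C\int_s^T\|\tilde q(t)\|_{L^2(\Omega)}^2\,dt\qquad\text{for a.e. }s\in(0,T).
\]
Gronwall's inequality gives $\tilde q=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lin}}]
Subtracting the measurement at $h=0$ shows that $V_{q_1}[f]$ and $V_{q_2}[f]$ have the same measurements. Proposition \ref{prop:q} gives (1). The difference of the two solutions with $h=0$ then solves $(\cL+q_1)w=0$ with zero normal traces, and Proposition \ref{prop:obs} gives (2).

For $n\ge2$ these arguments did not use $u(T)$. In the remaining case of (3), the function $W=V_{q_1}[f]-V_{q_2}[f]$ solves $(\cL+q_1)W=0$ for $t_2<t<T$, with zero normal traces. Proposition \ref{prop:obs} on $[t_2,T]$ supplies the missing condition $W(T)=0$.
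\end{proof}

\subsection{Simultaneous recovery of initial data and nonlinearities}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Choose $\epsilon$ by applying Lemma \ref{lem:nonlin} to $g_1$ and $g_2$. Let
\[
\mathcal U=\{f\in\cF:\|f\|_{C^5(\overline{\Omega_T})}<\delta\}.
\]
We take $\delta$ so small that, for $f\in\mathcal U$, the two measurements agree at the input $(f,f)|_{\Gamma_T}$ and Lemma \ref{lem:nonlin} applies to $(\eta_j,f,f)$. Since $\cL f=f$, the solution for $(g_j,\eta_j)$ with this input is $u_j[f]=f+r_j(\eta_j,f,f)$. Put $w_j=u_j[0]$. We omit the arguments $(x,t)$ of $g_j$.

\textbf{Step 1.} \emph{First-order linearization.} Fix $f\in\mathcal U$ and put $q_j=-\partial_zg_j(u_j[f])\in L^\infty(0,T;L^2(\Omega))$. Differentiating the equation shows that
\[
\frac{d}{d\sigma}\Big|_{\sigma=0}u_j[f+\sigma f']=V_{q_j}[f']\qquad\text{for all }f'\in\cF.
\]
The difference $u_1[f+\sigma f']-u_2[f+\sigma f']$ is differentiable in $Y$ and has zero measurements. So its derivative has zero measurements too, and Proposition \ref{prop:q} gives $q_1=q_2$. Consequently the directional derivatives of $u_1$ and $u_2$ agree throughout the convex set $\mathcal U$. Thus $\zeta[f]:=u_j[f]-w_j$ does not depend on $j$, and the equality $q_1=q_2$ reads
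\begin{equation}\label{eq:dg}
\partial_zg_1(w_1+\zeta[f])=\partial_zg_2(w_2+\zeta[f])\quad\text{a.e. in }\Omega_T,\ \text{ for each }f\in\mathcal U.
\end{equation}

\textbf{Step 2.} \emph{Analytic continuation.} Let $q=-\partial_zg_1(w_1)$, and fix $\theta$ and a point $(x',t')\in\Omega_T$. For $f=a\varphi_\theta$, \eqref{eq:rho} and \eqref{eq:energy} give
\[
\|V_q[f]-f\|_{L^\infty(\Omega_T)}\le C\|a\|_{L^1(0,T)}.
\]
Choose $a$ with $a(t')=1$ and small $L^1$ norm. Then the continuous function $V_q[f]$ has no zero in a neighborhood $O$ of $(x',t')$.

As $k\to\infty$ we have $k\,\zeta[f/k]\to V_q[f]$ uniformly. At each point of $O$, the numbers $\zeta[f/k]$ therefore tend to $0$ and are nonzero for large integers $k$. By \eqref{eq:dg}, at almost every point of $O$ they are zeros of the entire function
\[
z\mapsto\partial_zg_1(w_1+z)-\partial_zg_2(w_2+z).
\]
This function must then vanish identically. Countably many such neighborhoods cover $\Omega_T$. Integrating in $z$, we obtain, a.e.\ in $\Omega_T$,
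\begin{equation}\label{eq:shift}
g_1(w_1+z)-g_2(w_2+z)=g_1(w_1)-g_2(w_2)\qquad\text{for all }z\in\mathbb C.
\end{equation}

\textbf{Step 3.} \emph{Recovery of the initial data and of $g$.} Let $w=w_1-w_2\in Y$. The right side of \eqref{eq:shift} is $\cL w$. Taking $z=-w_2$ and using $g_j(0)=0$, we find
\[
\cL w=g_1(w)=bw,\qquad b=\int_0^1\partial_zg_1(\sigma w)\,d\sigma\in L^\infty(0,T;L^2(\Omega)).
\]
The normal traces of $w$ vanish, because the measurements agree at $h=0$. Proposition \ref{prop:obs} with $p=2>n/2$ gives $w=0$, and so $\eta_1=\eta_2$. Now \eqref{eq:shift} says that $g_1(w_1+z)=g_2(w_1+z)$ for all $z$, that is, $g_1=g_2$.

The measurement of $u(T)$ entered only through Proposition \ref{prop:q}, which requires it only for $n=1$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Impulsive inputs in the kernel of $I-\gamma\Delta$ turn the recovery of a time-dependent potential into the recovery of an initial velocity, one instant at a time. The nonlinear theorem then follows from one differentiation and the identity theorem.

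Case 2 in the proof of Proposition \ref{prop:q} uses a single direction $\theta$, and it applies without change for $n\le3$. So if $u(T)$ is measured, Theorem \ref{thm:main} remains true when all inputs have one fixed spatial profile and only the scalar signal $a(t)$ varies. The method does depend on $\gamma>0$, and it gives no information about the Euler--Bernoulli equation.

\end{document}
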